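\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hy}{\widehat{\mathbf{y}}}
\newcommand{\hw}{\mathbf{hw}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ker}{Ker}
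\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Real simple modules in level one categories]{A short proof of the classification of real simple modules in level one Hernandez--Leclerc categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_q(\widehat{\mathfrak g})$ be a simply-laced quantum affine algebra and $\xi$ a height function. Duan and Schiffler classified the real simple modules in the subcategory $\CC^{\le\xi}_1$ by the rigid objects of a cluster category, and lifted the exchange triangles to short exact sequences. We give a short proof of their theorem. It is uniform in $\mathfrak g$ and $\xi$, and it assumes no theorem on monoidal categorification. The main observation is that setting the variables of any one cluster equal to $1$ gives an upper bound for the length of a module.
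\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ02} have been categorified in two ways. In the additive approach \cite{BMRRT06,CC06}, cluster monomials come from rigid objects of a cluster category. In the monoidal approach of Hernandez and Leclerc \cite{HL10}, they are classes of simple objects in a Grothendieck ring.

Let $\mathfrak g$ be a simple complex Lie algebra of type $A$, $D$ or $E$, and let $q\in\mathbb C^*$ have infinite order. A finite-dimensional simple $U_q(\widehat{\mathfrak g})$-module is \emph{real} if its tensor square is simple. A non-trivial one is \emph{prime} if it is not a tensor product of two non-trivial modules. To a height function $\xi$, and hence to a Dynkin quiver $Q$, Hernandez and Leclerc \cite{HL10,HL13} attached a monoidal category $\CC^{\le\xi}_1$ of such modules. They conjectured that its real simple objects are the cluster monomials of a cluster algebra of type $Q$.

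Duan and Schiffler \cite{DS23} described the link between the two categorifications. Their main theorem \cite[Theorems 5.2 and 5.8]{DS23} identifies the cluster monomials with the simple modules in $\CC^{\le\xi}_1$, so that every rigid object $M$ of the cluster category of $Q$ gives a real simple module $\Phi(M)$. It then lifts each pair of exchange triangles $L\to M\to N\to L[1]$ and $N\to M'\to L\to N[1]$ to a short exact sequence, whose class is
\begin{equation}\label{eq:intro}
[\Phi(L)][\Phi(N)]=[\Phi(M)]\prod_{i}[L(f_i)]^{c_i}+[\Phi(M')]\prod_{i}[L(f_i)]^{d_i}.
\end{equation}
Here the $L(f_i)$ are the frozen Kirillov--Reshetikhin modules, and the exponents are explicit.

The hard part of this theorem is that cluster monomials are classes of simple modules. In \cite{DS23} it is quoted from the theory of triangular bases \cite{Qin17} or of quiver Hecke algebras \cite{KKKO18}. It also follows from the work of Nakajima \cite{Nak11} and Kimura and Qin \cite{KQ14} on perverse sheaves on graded quiver varieties; see \cite[Section 2.5]{Fuj24}. Another route is the mutation theorem of Kashiwara, Kim, Oh and Park \cite{KKOP20,KKOP24}, which rests on a calculus of numerical invariants of $R$-matrices. The recent preprint \cite{PB26} approaches monoidal categorification through pointed bases and the Donaldson--Thomas twist. For recent work building on these categorifications, see \cite{Cas26,Sak26}.

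Our aim is to prove the theorem of Duan and Schiffler, hard part included, without any of these tools. The argument has three steps.
\begin{itemize}
\item[(1)] Setting the variables of one extended cluster equal to $1$ sends every nonzero module to a positive integer. A module whose class is a cluster monomial is therefore simple (Lemma \ref{lem:length}).
\item[(2)] It remains to realize each cluster variable by some module. This property passes through a mutation at a source, by a computation with two exchange relations (Lemma \ref{lem:source}). The $T$-system starts the induction, and mutations at sources reach every cluster variable.
\item[(3)] The $F$-polynomial formula gives the highest $l$-weight monomial of $\Phi(M)$, and \eqref{eq:intro} follows (Theorems \ref{thm:hw} and \ref{thm:main}).
\end{itemize}
From representation theory we use only truncated $q$-characters, the $T$-system for fundamental modules, and the existence of $R$-matrices. The last enters through a single short lemma, whose idea is due to Kang, Kashiwara, Kim and Oh \cite{KKKO15}. The plan of carrying a seed and its neighbours through a mutation is also theirs \cite{KKKO18}. The statements of our theorems are known; the contribution is the proof, mainly step (1) and the short form of step (2) that it allows. Unlike \cite{Qin17,KKOP24}, we treat only level one. The quantum cluster structure of \cite[Theorem 4.3]{DS23} is neither used nor reproved.

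Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:ring} identifies the Grothendieck ring with a cluster algebra. Section \ref{sec:class} contains steps (1) and (2) and the classification, and Section \ref{sec:hw} contains step (3).

\section{Preliminaries}\label{sec:prelim}

Let $I=\{1,\dots,n\}$ be the vertex set of the Dynkin diagram of $\mathfrak g$. Fix $\xi\colon I\to\ZZ$ with $|\xi(i)-\xi(j)|=1$ for adjacent vertices $i\sim j$. The quiver $Q$ has an arrow $i\to j$ when $i\sim j$ and $\xi(i)=\xi(j)+1$. We number the vertices so that $\xi(1)\ge\dots\ge\xi(n)$.

\subsection{The subcategory $\CC^{\le\xi}_1$ and truncated $q$-characters}

All $U_q(\widehat{\mathfrak g})$-modules are finite-dimensional and of type $1$. We write $L(m)$ for the simple module whose highest $l$-weight is the dominant monomial $m$ in the variables $Y_{i,r}$, and put $\hw(L(m))=m$. Set
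\[
z_i=Y_{i,\xi(i)},\qquad w_i=Y_{i,\xi(i)-2},\qquad f_i=z_iw_i,
\]
\[
y_i=f_i^{-1}\prod_{j:\,j\to i}f_j,\qquad
\widehat y_i=A_{i,\xi(i)-1}^{-1}=y_i\prod_{j:\,i\to j}z_j\prod_{j:\,j\to i}z_j^{-1}.
\]
The $2n$ elements $z_i,y_i$ are algebraically independent, and so are the $n$ elements $\widehat y_i$. We abbreviate $\bz^a=\prod_i z_i^{a_i}$, and similarly for other letters.

The category $\CC=\CC^{\le\xi}_1$ consists of the modules whose composition factors have the form $L(\bw^a\bz^b)$ with $a,b\in\ZZ_{\ge0}^n$. We use the following facts.

\begin{itemize}
\item[(Q1)] (\cite{FR99,FM01}, \cite[Section 3.3]{HL13}) The category $\CC$ is closed under tensor products, and $L(mm')$ is a composition factor of $L(m)\otimes L(m')$. The ring $K_0(\CC)$ is the polynomial ring over $\ZZ$ in the $2n$ classes $[L(z_i)]$, $[L(w_i)]$. The truncated $q$-character is an injective ring homomorphism $K_0(\CC)\to\ZZ[z_i^{\pm1},f_i^{\pm1}\mid i\in I]$. Identifying $K_0(\CC)$ with its image, we have
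\[
[L(m)]=m\,P_m(\hy),
\]
where $P_m$ is a polynomial with non-negative coefficients and constant term $1$.

\item[(Q2)] (\cite{Nak03,Her06}) We have $[L(z_i)]=z_i$, $[L(f_i)]=f_i$, and the $T$-system equation
\begin{equation}\label{eq:T}
z_i\,[L(w_i)]=f_i+\prod_{j:\,i\to j}z_j\prod_{j:\,j\to i}[L(w_j)].
\end{equation}
\end{itemize}

We call an element of $K_0(\CC)$ \emph{effective} if it is the class of a nonzero module, and \emph{simple} if it is the class of a simple module. Products of effective elements are effective. The simple elements form a $\ZZ$-basis, so a sum of two effective elements is never simple.

\subsection{$R$-matrices}

We need the following standard properties of the universal $R$-matrix.

\begin{itemize}
\item[(Q3)] (\cite[Chapter 9]{EFK98}, \cite[Section 2.2]{KKKO15}) For modules $V,W$ there is a series $R_{V,W}(t)\in\Hom_{\mathbb C}(V\otimes W,W\otimes V)[[t]]$, natural in $W$, such that
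\[
R_{V,W\otimes W'}(t)=(1\otimes R_{V,W'}(t))\,(R_{V,W}(t)\otimes1).
\]
If $V$ and $W$ are simple, then $R_{V,W}(t)$ is a nonzero scalar series times a Laurent polynomial in $t$, whose value at $t=1$ is a nonzero module homomorphism $r_{V,W}$.
\end{itemize}

Let $V,W_1,\dots,W_k$ be simple, let $W=W_1\otimes\dots\otimes W_k$, and let $r\colon V\otimes W\to W\otimes V$ be the composite of the maps $r_{V,W_s}$. Before we set $t=1$, this composite is proportional to $R_{V,W}(t)$. Naturality therefore gives
\begin{equation}\label{eq:natural}
r(V\otimes X)\subseteq X\otimes V\qquad\text{for every submodule }X\subseteq W.
\end{equation}

\subsection{Cluster algebras}

Let $\Gamma$ be obtained from $Q$ by adding a frozen vertex $i'$ and an arrow $i'\to i$ for each $i\in I$, and an arrow $j\to i'$ for each arrow $i\to j$ of $Q$. Up to arrows between frozen vertices, this is the quiver $\Gamma^{\le\xi}_1$ of \cite{DS23}. Place $z_i$ at $i$ and $f_i$ at $i'$. The cluster algebra $\cA=\cA^{\le\xi}_1$ is the ring generated by the $f_i$ and the cluster variables obtained from this seed. As in \cite{HL10}, the $f_i$ are not inverted.

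An \emph{extended cluster} is a cluster together with $f_1,\dots,f_n$. A \emph{cluster monomial} is a monomial in an extended cluster, and a \emph{frozen monomial} is a monomial in the $f_i$. The \emph{principal quiver} of a seed is its full subquiver on $I$.

\begin{itemize}
\item[(C1)] (\cite{FZ02}, \cite[Proposition 11.2]{FZ03}) For every cluster $\{x_1,\dots,x_n\}$, we have $\cA\subseteq\ZZ[x_1^{\pm1},\dots,x_n^{\pm1},f_1,\dots,f_n]$.

\item[(C2)] (\cite{FZ03,CC06}; see the knitting algorithm in \cite[Section 2]{Kel10}) There are finitely many clusters. Let $\Sigma_0,\Sigma_1,\Sigma_2,\dots$ be the seeds obtained from the initial seed $\Sigma_0$ by mutating successively at $1,\dots,n,1,\dots,n,\dots$. Each of these mutations is at a source of the principal quiver, and every cluster variable belongs to some $\Sigma_r$.
\end{itemize}

\begin{lemma}\label{lem:monomial}
A Laurent monomial in an extended cluster which belongs to $\cA$ has no negative exponent.
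\end{lemma}

\begin{proof}
For the frozen exponents this is (C1). Suppose that $x_k$ has exponent $-e<0$. In the cluster obtained by mutating at $k$, our element is a Laurent monomial divided by the $e$-th power of the exchange binomial. This contradicts (C1).
\end{proof}

\subsection{Cluster characters}

This subsection is used only in Section \ref{sec:hw}. Let $\mathcal C_Q$ be the cluster category of $Q$ \cite{BMRRT06}, in which $\tau=[1]$. Its indecomposable objects are the indecomposable representations of $Q$ and the shifted projectives $P(i)[1]$. For a representation $M$, put
\[
g(M)_i=\sum_{j:\,i\to j}\dim M_j-\dim M_i,\qquad s(M)=\udim\soc M,\qquad F_M(\by)=\sum_e\chi(\mathrm{Gr}_e(M))\,\by^e,
\]
where $\mathrm{Gr}_e(M)$ is the variety of subrepresentations of dimension vector $e$. For $P(i)[1]$, let $g$ be the $i$-th unit vector, $s=0$ and $F=1$. We extend $g$ and $s$ additively and $F$ multiplicatively to direct sums, and set $X_M=\bz^{g(M)}F_M(\hy)$.

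Let $\PP$ be the tropical semifield on the $f_i$, with $\bff^a\oplus\bff^b=\bff^{\min(a,b)}$. We write $F_M|_\PP$ for the value of $F_M(y_1,\dots,y_n)$ in $\PP$.

\begin{itemize}
\item[(C3)] (\cite{CC06,CK06,FK10}, \cite[Corollary 6.3]{FZ07}) The map $M\mapsto X_M/F_M|_\PP$ is a bijection from the isomorphism classes of rigid objects of $\mathcal C_Q$ to the cluster monomials of $\cA$ without frozen factors. It matches indecomposable objects with cluster variables and cluster-tilting objects with clusters, compatibly with mutation.

\item[(C4)] (\cite{BMRRT06,CK06,FK10}; see also \cite{CEFR21}) Let $(L,N)$ be an \emph{exchange pair}, that is, a pair of indecomposable objects with $\dim\Ext^1_{\mathcal C_Q}(L,N)=1$. Let
\[
L\to M\to N\to L[1],\qquad N\to M'\to L\to N[1]
\]
be the non-split triangles. There is a cluster-tilting object which contains $L$ and all indecomposable summands of $M\oplus M'$, and whose mutation at $L$ produces $N$. After interchanging $L$ and $N$ if necessary, the morphism $h\colon\tau^{-1}L\to N$ given by the second triangle is a homomorphism of representations of $Q$. With $\alpha=\udim\Img h$, we then have $g(M)=g(L)+g(N)$ and
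\begin{equation}\label{eq:mult}
X_LX_N=X_M+\by^\alpha X_{M'},\qquad F_LF_N=F_M+\by^\alpha F_{M'}.
\end{equation}
\end{itemize}

\section{The cluster algebra structure on the Grothendieck ring}\label{sec:ring}

The next proposition is known. We recall its proof, which combines the reading of the $T$-system as a sequence of mutations \cite{HL13} with the argument on two disjoint clusters from \cite{GLS13}.

\begin{proposition}\label{prop:ring}
For $1\le i\le n$, the mutation from $\Sigma_{i-1}$ to $\Sigma_i$ replaces $z_i$ by $v_i=[L(w_i)]$. Moreover, $K_0(\CC)=\cA$.
\end{proposition}

\begin{proof}
We claim that the arrows at $i$ in $\Sigma_{i-1}$ are $i'\to i$ and the arrows $i\to j$ for all $j\sim i$. The neighbours of $i$ that are mutated before $i$ are those $j$ with $j\to i$ in $Q$. By induction, when such a $j$ is mutated, its only incoming arrow is $j'\to j$. That mutation reverses $j\to i$ and creates an arrow $j'\to i$, which cancels $i\to j'$. The other mutations do not affect the arrows at $i$, and the claim follows. So, by induction on $i$, the $i$-th exchange relation is \eqref{eq:T}.

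The $z_i$ and $v_i$ generate $K_0(\CC)$, hence $K_0(\CC)\subseteq\cA$. Conversely, let $a\in\cA$. Apply (C1) to the clusters of $\Sigma_0$ and $\Sigma_n$. For large $e$, both $a(z_1\cdots z_n)^e$ and $a(v_1\cdots v_n)^e$ lie in $K_0(\CC)$. The two multipliers are coprime in the polynomial ring $K_0(\CC)=\ZZ[z_i,v_i\mid i\in I]$, so $a\in K_0(\CC)$.
\end{proof}

\section{The classification of real simple modules in $\CC^{\le\xi}_1$}\label{sec:class}

\subsection{Two criteria for simplicity}

\begin{lemma}\label{lem:length}
Fix an extended cluster, and let $\varepsilon\colon\cA\to\ZZ$ be the ring homomorphism which sends all its elements to $1$. Then every $V\in\CC$ has length at most $\varepsilon([V])$. In particular, every effective cluster monomial is simple.
\end{lemma}

\begin{proof}
The homomorphism exists by (C1). By the exchange relations and induction on the number of mutations, $\varepsilon$ is positive on every cluster variable, and so on the $z_i$. By (Q1), a simple element is a nonzero Laurent polynomial in the $z_i,f_i$ with non-negative coefficients. Its image under $\varepsilon$ is therefore positive, and being an integer, it is at least $1$. Summing over the composition factors of $V$ gives the bound. For the last assertion, choose an extended cluster in which $[V]$ is a monomial; then $\varepsilon([V])=1$.
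\end{proof}

\begin{lemma}\label{lem:R}
Let $V$ be a real simple module, and let $W_1,\dots,W_k$ be simple modules such that every $V\otimes W_s$ is simple. Then $V\otimes S$ is simple for every composition factor $S$ of $W=W_1\otimes\dots\otimes W_k$.
\end{lemma}

\begin{proof}
Each $r_{V,W_s}$ is nonzero and has a simple source, so the composite $r\colon V\otimes W\to W\otimes V$ is bijective. By Schur's lemma, $r_{V,V}$ is a nonzero scalar. Let $X$ be a submodule of $V\otimes W$. Applying \eqref{eq:natural} to the sequence $V,W_1,\dots,W_k$ in place of $W_1,\dots,W_k$, we get
\[
V\otimes r(X)\subseteq X\otimes V\qquad\text{in }V\otimes W\otimes V.
\]
The two sides have the same dimension, so they are equal. The left side is stable under $\End_{\mathbb C}(V)$ acting on the first factor. Hence so is $X$, which means that $X=V\otimes U$ for a subspace $U\subseteq W$. This subspace is a submodule, because it is the image of $V^*\otimes X$ under the evaluation homomorphism $V^*\otimes V\otimes W\to W$.

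Thus $U\mapsto V\otimes U$ is an isomorphism between the submodule lattices of $W$ and $V\otimes W$. It takes a composition series to a composition series.
\end{proof}

\begin{remark}
The homomorphisms $\varepsilon$ are familiar as unitary friezes; see \cite{CC06,GS20}. We do not know of an earlier use of them to bound lengths. Lemma \ref{lem:R} is known and follows from \cite[Corollary 3.17 and Proposition 4.2]{KKOP20}. The proof above is the argument of \cite{KKKO15}, in the easy case where the $R$-matrix is invertible.
\end{remark}

\begin{corollary}\label{cor:frozen}
Let $p$ be a frozen monomial. Then $p\,[L(m)]=[L(pm)]$ for every simple module $L(m)$ in $\CC$. If $a\in\cA$ and $pa$ is effective, then $a$ is effective.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:ring}, the elements $f_i^2$, $f_iz_j$ and $f_iv_j$ are effective cluster monomials, so they are simple. The module $L(m)$ is a composition factor of a tensor product of modules $L(z_j)$ and $L(w_j)$. By Lemma \ref{lem:R}, $L(f_i)\otimes L(m)$ is simple, and the first assertion follows. Hence multiplication by $p$ maps the basis of simple elements injectively into itself, which gives the second.
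\end{proof}

\subsection{Mutation at a source}

\begin{lemma}\label{lem:source}
Consider a seed whose cluster variables $x_1,\dots,x_n$ are effective, and whose principal quiver is an orientation of the Dynkin diagram with a source $k$. Let $j\ne k$, and suppose that the variables $x_k'$ and $x_j'$ obtained by mutating this seed at $k$ and at $j$, respectively, are effective. Then the variable $x_j''$ obtained by mutating first at $k$ and then at $j$ is effective.
\end{lemma}

\begin{proof}
If $j$ is not adjacent to $k$, then $x_j''=x_j'$. Otherwise there is a single arrow $k\to j$, and the exchange relations have the form
\[
x_kx_k'=u_1+u_2x_j,\qquad x_jx_j'=u_3x_k+u_4.
\]
Here the $u_s$ are monomials in the extended cluster that involve neither $x_j$ nor $x_k$. Mutation at $k$ reverses $k\to j$ and adds an arrow $l\to j$ for each arrow $l\to k$. All these $l$ are frozen, because $k$ is a source. So the cancellation of $2$-cycles at $j$ only removes a frozen monomial $p$, and
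\[
p\,x_jx_j''=u_1u_3+u_4x_k'.
\]
These three relations give
\begin{align}
x_j\,x_j'x_k'&=u_2u_3x_j+u_1u_3+u_4x_k',\label{eq:three}\\
x_j'x_k'&=u_2u_3+p\,x_j''.\label{eq:two}
\end{align}
By Lemma \ref{lem:length}, all cluster monomials of the given seed, and of its mutations at $k$ and at $j$, are simple.

We claim that $x_k'x_j'$ is not simple. Suppose that it is. The elements $(x_k')^2$ and $x_k'x_j$ are simple, so Lemma \ref{lem:R} applies with $[V]=x_k'$, $[W_1]=x_j$ and $[W_2]=x_j'$. Since $u_3x_k$ is the class of a composition factor of $W_1\otimes W_2$, the element
\[
x_k'\cdot u_3x_k=u_1u_3+u_2u_3x_j
\]
is simple. But it is a sum of two effective elements. This proves the claim.

Therefore $x_j'x_k'=a+b$ with $a$ and $b$ effective. By \eqref{eq:three}, $x_ja+x_jb$ is a sum of three simple elements, so one of the two summands, say $x_ja$, equals one of the three. These are monomials in the seed mutated at $k$, and only the first involves $x_j$. Since $a\in\cA$, Lemma \ref{lem:monomial} forces $a=u_2u_3$. Then $p\,x_j''=b$ by \eqref{eq:two}, and $x_j''$ is effective by Corollary \ref{cor:frozen}.
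\end{proof}

\begin{example}
Let $Q$ be the quiver $1\to2$, and take the seed $\Sigma_1$ with $k=2$ and $j=1$. The two exchange relations are $z_2v_2=f_2+v_1$ and $v_1z_1=z_2+f_1$. Equation \eqref{eq:three} reads $v_1z_1v_2=v_1+f_2+f_1v_2$, or $27=3+6+18$ in dimensions. Equation \eqref{eq:two} reads $z_1v_2=1+x_1''$, and $x_1''$ is the class of the $8$-dimensional module $L(z_1w_2)$.
\end{example}

\subsection{Monoidal categorification}

\begin{theorem}\label{thm:cat}
The classes of the simple modules in $\CC^{\le\xi}_1$ are exactly the cluster monomials of $\cA^{\le\xi}_1$. All these modules are real, and the prime ones correspond to the cluster variables and the frozen variables. Thus $\CC^{\le\xi}_1$ is a monoidal categorification of $\cA^{\le\xi}_1$.
\end{theorem}

\begin{proof}
\emph{Cluster monomials are simple.} We prove the following by induction on $r$: the cluster variables of $\Sigma_r$ are effective, and so is the variable obtained by mutating $\Sigma_r$ at any vertex $j\in I$ with $j\le r$.

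This is clear for $r=0$. Suppose that it holds for $r$, and let $k$ be the source whose mutation gives $\Sigma_{r+1}$. The new variable is effective, by Proposition \ref{prop:ring} if $r<n$ and by the induction hypothesis if $r\ge n$. Mutating $\Sigma_{r+1}$ at $k$ gives back a variable of $\Sigma_r$. Any other vertex $j\le r+1$ satisfies $j\le r$, and Lemma \ref{lem:source} applies to it. This completes the induction.

By (C2), every cluster variable is effective. Hence every cluster monomial is effective, and it is simple by Lemma \ref{lem:length}.

\smallskip
\emph{Simple elements are cluster monomials.} We use the usual completeness argument for a finite fan. Put $\deg[L(\bw^a\bz^b)]=b-a\in\ZZ^n$. By (Q1) and the first part, $\deg$ is additive on the monomials in any extended cluster. It vanishes on the $f_i$. For the same reason, one of the two monomials in an exchange relation for $x_kx_k'$ has degree $\deg x_k+\deg x_k'$. Thus
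\[
\deg x_k'\in-\deg x_k+\sum_{l\ne k}\ZZ\deg x_l.
\]
The $\deg z_i$ are the unit vectors. It follows that the degrees of every cluster form a basis of $\ZZ^n$, and that the cones spanned by two adjacent clusters lie on opposite sides of their common facet.

Let $U\subseteq\mathbb R^n$ be the union of these finitely many closed cones, and let $Z\subseteq U$ be the union of their faces of codimension at least two. Every point of $U\setminus Z$ is interior to $U$. So $U\setminus Z$ is a nonempty open and closed subset of the connected set $\mathbb R^n\setminus Z$, and $U=\mathbb R^n$.

Given a simple module $L(m)$ in $\CC$, we can therefore find a cluster monomial $[L(m')]$ of the same degree. Then $pm=p'm'$ for some frozen monomials $p,p'$, and $[L(m)]=p^{-1}p'[L(m')]$ by Corollary \ref{cor:frozen}. By Lemma \ref{lem:monomial}, $[L(m)]$ is a cluster monomial.

\smallskip
\emph{Real and prime modules.} The square of a cluster monomial is a cluster monomial, so every simple module is real. A monomial with at least two factors gives a non-trivial tensor factorization. Conversely, suppose that an element of an extended cluster equals $[S][S']$. Then $[S]$ and $[S']$ are units of the Laurent polynomial ring in that extended cluster, and $\varepsilon$ is positive on them. So they are Laurent monomials, and by Lemma \ref{lem:monomial} one of them is $1$.
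\end{proof}

\begin{remark}
Theorem \ref{thm:cat} is \cite[Theorem 5.2]{DS23}. For bipartite $Q$ it goes back to \cite{HL10} in types $A$ and $D_4$, and to \cite{Nak11} in all types. Linear orientations in types $A$ and $D$ are treated in \cite{HL13}, and all orientations in type $A$ in \cite{BC19}. For general $Q$ see \cite{KQ14}. The proof above uses neither the theorem that pairwise simple tensor products are simple \cite{Her10} nor the fact that cluster monomials form a basis in finite type.
\end{remark}

\section{Highest $l$-weight monomials and exact sequences}\label{sec:hw}

For a rigid object $M$ of $\mathcal C_Q$, let $\Phi(M)$ be the simple module with class $X_M/F_M|_\PP$. It exists by (C3) and Theorem \ref{thm:cat}. The same results show that $\Phi$ takes direct sums to tensor products, and that it is a bijection from the indecomposable objects to the prime simple modules of $\CC$ other than the $L(f_i)$. We write $[a]_+=\max(a,0)$, componentwise for vectors.

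\begin{theorem}\label{thm:hw}
Let $M$ be a rigid object of $\mathcal C_Q$. Then $F_M|_\PP=\bff^{-s(M)}$, the truncated $q$-character of $\Phi(M)$ is $\hw(\Phi(M))\,F_M(\hy)$, and
\begin{equation}\label{eq:hw}
\hw(\Phi(M))=\bz^{g(M)}\bff^{s(M)}=\prod_{i\in I}Y_{i,\xi(i)}^{[g(M)_i]_+}\,Y_{i,\xi(i)-2}^{[-g(M)_i]_+}.
\end{equation}
\end{theorem}

\begin{proof}
Put $m=\hw(\Phi(M))$. Then $mP_m(\hy)=\bz^{g(M)}F_M(\hy)/F_M|_\PP$. Both $P_m$ and $F_M$ have constant term $1$, so $m=\bz^{g(M)}/F_M|_\PP$ and $P_m=F_M$. In particular, $F_M$ has non-negative coefficients.

To compute $F_M|_\PP$, we may assume that $M$ is a representation. The definition of the $y_i$ gives
\begin{equation}\label{eq:y}
\by^{\udim U}=\bff^{g(U)}\qquad\text{for every representation }U.
\end{equation}
The number $s(U)_i$ is the dimension of the kernel of $U_i\to\bigoplus_{i\to j}U_j$. Hence $g(U)_i\ge-s(U)_i\ge-s(M)_i$ for every $U\subseteq M$. Equality holds when $U$ is the part of $\soc M$ at the vertex $i$. This is the only subrepresentation with its dimension vector, so its monomial occurs in $F_M$. Thus $F_M|_\PP=\bff^{-s(M)}$.

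We obtain $m=\bz^{g(M)+s(M)}\bw^{s(M)}$. If some $f_i$ divided $m$, then $[\Phi(M)]/f_i$ would lie in $\cA$ by Corollary \ref{cor:frozen}, contrary to Lemma \ref{lem:monomial}. So $z_i$ and $w_i$ do not both occur in $m$, which gives the last expression in \eqref{eq:hw}.
\end{proof}

The formula for $F_M|_\PP$ is that of \cite[Lemma 5.9]{DS23}; compare also \cite[Section 2.5]{Fuj24}. The right side of \eqref{eq:hw} depends only on $g(M)$. Letting $\udim M$ run through the positive roots, and adding the $z_i$ and $f_i$, we get the highest $l$-weight monomials of all prime simple modules of $\CC$, in every type and for every $\xi$.

\begin{example}
In type $D_4$ with central vertex $2$, take $\xi=(4,3,2,2)$. The root $(1,2,1,1)$ has $g$-vector $(1,0,-1,-1)$, so it corresponds to $L(Y_{1,4}Y_{3,0}Y_{4,0})$. This agrees with the recursive computation in \cite[Section 5.2]{DS23}.
\end{example}

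We can now prove \cite[Theorem 5.8]{DS23}, together with the formulas for the exponents from \cite[Theorems 5.11 and 5.16]{DS23}.

\begin{theorem}\label{thm:main}
Let $(L,N)$ be an exchange pair, with $M$, $M'$, $h$ and $\alpha$ as in {\rm(C4)}. Put
\[
c=s(L)+s(N)-s(M),\qquad d=s(L)+s(N)+g(\Img h)-s(M').
\]
Then $c,d\in\ZZ^n_{\ge0}$, and $\CC$ contains an exact sequence
\[
0\to\Phi(M')\otimes\bigotimes_{i\in I}L(f_i)^{\otimes d_i}\to\Phi(L)\otimes\Phi(N)\to\Phi(M)\otimes\bigotimes_{i\in I}L(f_i)^{\otimes c_i}\to0,
\]
or one with the outer terms interchanged. The outer terms are simple, and the following identities hold.
\begin{itemize}
\item[(1)] $\hw(\Phi(L))\,\hw(\Phi(N))=\hw(\Phi(M))\,\bff^c$.
\smallskip
\item[(2)] $\displaystyle \bff^c=\frac{F_M|_\PP}{F_M|_\PP\oplus\by^\alpha F_{M'}|_\PP}$\quad and\quad
$\displaystyle \bff^d=\frac{\hw(\Phi(L))\,\hw(\Phi(N))}{\hw(\Phi(M'))}\prod_{i\in I}A_{i,\xi(i)-1}^{-\alpha_i}$.
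\smallskip
\item[(3)] $c=[\,s(N\oplus\tau\Ker h)-s(M)\,]_+$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hw}, $[\Phi(E)]=\bff^{s(E)}X_E$ for every rigid object $E$. Multiply the first equation of \eqref{eq:mult} by $\bff^{s(L)+s(N)}$ and use \eqref{eq:y} for $\Img h$. This gives
\begin{equation}\label{eq:exchange}
[\Phi(L)][\Phi(N)]=\bff^c\,[\Phi(M)]+\bff^d\,[\Phi(M')].
\end{equation}
The right side is a Laurent expansion in the extended cluster provided by (C4). Such expansions are unique, so it is the exchange binomial of that seed. The two monomials of an exchange binomial are coprime, hence $c$ and $d$ are non-negative with disjoint supports. By Theorem \ref{thm:cat}, both terms are simple. So $\Phi(L)\otimes\Phi(N)$ has length two with these composition factors, and the exact sequence follows.

Identity (1) follows from \eqref{eq:hw} and $g(M)=g(L)+g(N)$. By \eqref{eq:mult}, the denominator in the first formula of (2) is $(F_LF_N)|_\PP=\bff^{-s(L)-s(N)}$, which proves that formula. Next, \eqref{eq:exchange}, (1) and \eqref{eq:mult} give
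\begin{align*}
\bff^d\,\hw(\Phi(M'))\,F_{M'}(\hy)&=\hw(\Phi(L))\,\hw(\Phi(N))\,(F_LF_N-F_M)(\hy)\\
&=\hw(\Phi(L))\,\hw(\Phi(N))\,\hy^{\alpha}F_{M'}(\hy),
\end{align*}
which is the second formula of (2).

For (3), put $K=\tau\Ker h$ and $C=\Coker h$. Since $\mathbb CQ$ is hereditary, the cone $M'$ of $h$ is $K\oplus C$. For a representation $U$, let $b(U)=s(U)+g(U)$. Then
\[
d=\bigl(s(L)-s(K)\bigr)+\bigl(b(N)-b(C)\bigr).
\]
The number $b(U)_i$ is the dimension of the cokernel of $U_i\to\bigoplus_{i\to j}U_j$. As $C$ is a quotient of $N$, we have $b(C)\le b(N)$. The Auslander--Reiten translation $D\Ext^1(-,\mathbb CQ)$ on representations is left exact. Applied to $\Ker h\subseteq\tau^{-1}L$, it embeds $K$ in $L$ once the shifted projective summands are discarded, so $s(K)\le s(L)$. Therefore $0\le s(L)-s(K)\le d$, and the support of $s(L)-s(K)$ is disjoint from that of $c$. Taking positive parts in
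\[
s(N\oplus K)-s(M)=c-\bigl(s(L)-s(K)\bigr)
\]
gives (3).
\end{proof}

\end{document}
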